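\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\<{\langle}
\def\>{\rangle}
\def\PP{P\!P}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Minkowski weights without localization]{From piecewise polynomials to Minkowski weights without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Katz--Payne formula for the map from equivariant to ordinary Chow cohomology of an arbitrary complete toric variety, with integer coefficients. Both sides of the formula satisfy the same recursion over the cones of the fan. On one side the recursion computes the divisor of a character, and on the other it decomposes a cone along its facets. The proof uses no localization theorem, no resolution of singularities, and no valuations on polyhedra.
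\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix dual lattices $N$ and $M$ of rank $n$ and a complete fan $\Delta$ in $N_\R$. Write $X$ for the associated toric variety, over any field, and $T$ for its torus. Our notation for toric varieties follows \cite{Fulton93}. In particular, a cone $\tau \in \Delta$ determines an orbit closure $V(\tau)$, which is a toric variety with character lattice $M(\tau) = \tau^\perp \cap M$. The letter $\sigma$ always denotes a pointed rational polyhedral cone of dimension $n$.

An equivariant Chow cohomology class $\alpha \in A^k_T(X)$ restricts to a polynomial $f_\sigma \in \Sym^k(M)$ at each fixed point $V(\sigma)$. By \cite{Payne06}, the map $\alpha \mapsto (f_\sigma)$ identifies $A^k_T(X)$ with the group $\PP^k(\Delta)$ of continuous functions that are given on each maximal cone by an element of $\Sym^k(M)$. An ordinary class $\beta \in A^k(X)$ assigns the integer $\deg(\beta \cap [V(\tau)])$ to each cone $\tau$ of codimension $k$. By \cite{FultonSturmfels97}, this identifies $A^k(X)$ with the group of Minkowski weights of codimension $k$. These are the integer valued functions $c$ on cones of codimension $k$ that satisfy the balancing condition
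\[
\sum_{\gamma \gtrdot \tau} c(\gamma) \, v_{\gamma/\tau} = 0
\]
at every cone $\tau$ of codimension $k+1$. Here $\gamma \gtrdot \tau$ means that $\tau$ is a facet of $\gamma$, and $v_{\gamma/\tau}$ is the first nonzero point of the lattice $N/(N \cap \Span \tau)$ on the image of $\gamma$.

Katz and Payne \cite{KatzPayne08} computed the natural map $\iota^* : A^*_T(X) \rightarrow A^*(X)$ in these terms, using the following rational functions, called equivariant multiplicities. Express the Hilbert series
\[
\Hilb(\sigma) = \sum_{m \in \sigma^* \cap M} x^m
\]
as a quotient $g/h$ of Laurent polynomials. Let $g_\circ$ and $h_\circ$ be their leading forms at the identity of the torus, that is, the terms of lowest degree after $\exp(m)$ is substituted for $x^m$. As in \cite[Definition~2.2]{KatzPayne08}, set
\[
e_\sigma = (-1)^n \, g_\circ / h_\circ .
\]
For a face $\tau \preceq \sigma$, let $e_{\sigma,\tau}$ be the result of the same construction for the image of $\sigma$ in $N_\R / \Span \tau$. The dual of that image is $\sigma^* \cap \tau^\perp$, with lattice $M(\tau)$. Thus $e_{\sigma,0} = e_\sigma$ and $e_{\sigma,\sigma} = 1$. For $f \in \PP^k(\Delta)$ and any cone $\tau \in \Delta$, put
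\[
c(\tau) = \sum_{\sigma \succeq \tau} e_{\sigma,\tau} f_\sigma .
\]
We give new proofs of the following results, which appear in \cite{KatzPayne08} as Propositions~1.1, 1.2 and 3.7, and Theorem~1.4.

\begin{proposition} \label{polynomial}
For every $\tau \in \Delta$, the rational function $c(\tau)$ belongs to $\Sym^{k - \codim \tau}(M)$. The values of $c$ on cones of codimension $k$ form a Minkowski weight.
\end{proposition}

\begin{theorem} \label{main}
Let $\alpha \in A^k_T(X)$ be the class corresponding to $f \in \PP^k(\Delta)$. Then the Minkowski weight of $\iota^*\alpha$ is $c$. In other words,
\[
\deg \big( \iota^* \alpha \cap [V(\tau)] \big) = \sum_{\sigma \succeq \tau} e_{\sigma,\tau} f_\sigma
\]
for every cone $\tau \in \Delta$ of codimension $k$.
\end{theorem}

\noindent The idea is to treat cones of all dimensions together. Consider the following condition on a function $w$ from $\Delta$ to the fraction field of $\Sym^*(M)$:
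\begin{equation} \label{recursion}
u \cdot w(\tau) = \sum_{\gamma \gtrdot \tau} \< u, v_{\gamma/\tau} \> \, w(\gamma)
\qquad \mbox{for all } \tau \in \Delta \mbox{ and } u \in M(\tau). \tag{$*$}
\end{equation}
Unless $\tau$ is maximal, we can choose $u \neq 0$ and divide by it, so a solution is determined by its values on maximal cones. In Section~\ref{combinatorics} we check that $c$ is a solution. In Section~\ref{geometry} we check that the equivariant degrees of $\alpha$ on the varieties $V(\tau)$ form a solution. Both take the value $f_\sigma$ at $\sigma$, and the theorem follows. Section~\ref{applications}, on which the theorem does not depend, draws two further consequences from the same recursion.

\begin{remark}
The proof in \cite{KatzPayne08} first shows that $e_\sigma$ is additive under subdivision, using the valuations given by polarity \cite{Lawrence88} and by lattice point generating functions \cite{Barvinok02}. It then passes to a unimodular subdivision to identify $e_\sigma$ with the geometric multiplicity of Rossmann and Brion \cite{Rossmann89, Brion97}, and concludes by the localization theorem \cite{EdidinGraham98b}. On a unimodular fan one can instead compute with products of piecewise linear functions, as in \cite[Section~3]{Francois13}, but reaching singular varieties that way again requires resolution and additivity. None of these steps occurs here. We work on $\Delta$ itself, starting from the definitions of $e_\sigma$ and $\iota^*$. Even the isomorphisms of \cite{Payne06} and \cite{FultonSturmfels97} serve only to phrase Theorem~\ref{main}: the displayed equality is proved directly for any class $\alpha$ and its restrictions $f_\sigma$.
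\end{remark}

\begin{remark}
The individual ingredients have all appeared before. Proposition~\ref{facets} below is \cite[Proposition~3.4]{KatzPayne08}, where it is derived from additivity and unimodular subdivisions, and is used only to check balancing. We prove it by writing $e_\sigma$ as an integral, and it then becomes a case of Barvinok's Stokes formula for exponential integrals \cite{Barvinok93}. The integral is equivalent to Brion's description of toric multiplicities as volumes \cite[Section~5]{Brion97}, and Esterov suggested replacing the lattice sums of \cite{KatzPayne08} by integrals in order to treat irrational polytopes \cite[Section~1]{Esterov10}.

On the geometric side, the relation given by the divisor of an eigenfunction is part of \cite[Theorem~2.1]{Brion97}. Dividing by the weight of the eigenfunction is a step in Brion's proof of the localization theorem, and Knutson computes multiplicities by a related induction on hyperplane sections \cite{Knutson08}. Condition \eqref{recursion} is the balancing condition of Carocci, Monin, and Nabijou \cite{CMN24}, who extend Theorem~\ref{main} to toric variety bundles. Suzuki identifies its polynomial solutions with $\PP^*(\Delta)$, by way of their work and Payne's theorem \cite[Remark~3.10]{Suzuki26}. What we add is the observation that comparing the two recursions already proves the theorem, together with the deductions in Section~\ref{applications}.
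\end{remark}

\section{A recursion for equivariant multiplicities} \label{combinatorics}

Lebesgue measure on each space $\tau^\perp$ is normalized so that $M(\tau)$ has covolume one. In particular, the zero space has measure one. We regard $e_\sigma$ and $e_{\sigma,\tau}$ as rational functions on $N_\R$, and ``general'' means outside the zero set of some nonzero polynomial.

\begin{lemma} \label{integral}
The rational function $e_\sigma$ is homogeneous of degree $-n$, and for general $v$ in the interior of $\sigma$,
\[
e_\sigma(v) = \int_{\sigma^*} \exp(-\<m,v\>) \, dm .
\]
\end{lemma}

\begin{proof}
Suppose $g_\circ(v) h_\circ(v) \neq 0$, and let $d = \deg g_\circ - \deg h_\circ$. Since $v$ is interior, $\<m,v\> \geq \epsilon \|m\|$ on $\sigma^*$ for some $\epsilon > 0$. Hence $\Hilb(\sigma)$ converges absolutely at $x^m = \exp(-t\<m,v\>)$ for $t > 0$, and as $t \rightarrow 0$ we have
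\[
t^n \sum_{m \in \sigma^* \cap M} \exp(-\<tm,v\>) = (-1)^d \, t^{n+d} \left( \frac{g_\circ(v)}{h_\circ(v)} + O(t) \right).
\]
The left side is the Riemann sum for the integral over the lattice $tM$. It converges to the integral because the integrand decays exponentially on $\sigma^*$. The integral is finite, and it is positive because $\sigma^*$ has dimension $n$. Therefore $d = -n$, and the limit is $e_\sigma(v)$.
\end{proof}

\begin{proposition} \label{facets}
For every face $\tau \preceq \sigma$ and every $u \in M(\tau)$,
\[
u \cdot e_{\sigma,\tau} = \sum_{\sigma \succeq \gamma \gtrdot \tau} \<u, v_{\gamma/\tau}\> \, e_{\sigma,\gamma}.
\]
\end{proposition}

\begin{proof}
If $\tau = \sigma$, both sides are zero. Otherwise, after dividing by $\Span \tau$, we may assume that $\tau = 0$ and $n \geq 1$. The sum is then over the rays $\rho$ of $\sigma$, with primitive generators $v_\rho$. Both sides are additive in $u$, and the interior lattice points of $\sigma^*$ generate the group $M$, so we may also assume that $\<u, v_\rho\> > 0$ for all $\rho$.

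Starting from $m \in \sigma^*$, move in the direction $-u$. The point $m - su$ reaches the boundary of $\sigma^*$ at $s = \min_\rho \<m,v_\rho\> / \<u,v_\rho\>$, so
\[
\sigma^* = \bigcup_\rho \big( (\sigma^* \cap \rho^\perp) + \R_{\geq 0} \, u \big).
\]
These pieces overlap only where the minimum is attained twice, which is a set of measure zero. On the piece indexed by $\rho$, write $m = m' + su$ with $m' \in \rho^\perp$. The sublattice $M(\rho) \oplus \Z u$ has index $\<u,v_\rho\>$ in $M$, so $dm = \<u,v_\rho\> \, dm' \, ds$. Applying Lemma~\ref{integral} to $\sigma$ and to its images modulo its rays, we find that, for general $v$ in the interior of $\sigma$,
\begin{align*}
e_\sigma(v) &= \sum_\rho \<u,v_\rho\> \int_{\sigma^* \cap \rho^\perp} \exp(-\<m',v\>) \, dm' \int_0^\infty \exp(-s\<u,v\>) \, ds \\
&= \frac{1}{\<u,v\>} \sum_\rho \<u,v_\rho\> \, e_{\sigma,\rho}(v).
\end{align*}
Such points $v$ are Zariski dense, so this is an identity of rational functions.
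\end{proof}

\begin{corollary} \label{c solves}
The function $c$ satisfies \eqref{recursion}, and $c(\sigma) = f_\sigma$ for every maximal cone $\sigma \in \Delta$.
\end{corollary}

\begin{proof}
Multiply the identity in Proposition~\ref{facets} by $f_\sigma$ and sum over $\sigma \succeq \tau$. The second claim holds because $e_{\sigma,\sigma} = 1$.
\end{proof}

\section{Equivariant degrees and Minkowski weights} \label{geometry}

We recall the definition of $\iota^*$ from \cite{EdidinGraham98a}. Choose $l > k$, and let $E \rightarrow B$ be the principal $T$-bundle $(\A^{l+1} \smallsetminus 0)^n \rightarrow (\P^l)^n$. For a $T$-variety $Y$, write $Y_T = (Y \times E)/T$. This is a Zariski locally trivial bundle over $B$ with fiber $Y$. In particular, letting $T$ act on $\A^1$ through the character $\chi^u$ gives a line bundle $L_u$ on $B$. The ring homomorphism $u \mapsto c_1(L_u)$ identifies $\Sym^j(M)$ with $A^j(B) = A_{\dim B - j}(B)$ for all $j \leq l$, both groups being zero for $j < 0$. This agrees with the sign convention of \cite{KatzPayne08}, in which $u$ is the equivariant first Chern class of $\O(\divisor \chi^u)$.

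Let $p : X_T \rightarrow B$ be the projection, which is proper, and let $\iota : X \rightarrow X_T$ be the inclusion of the fiber over a rational point $b$. A class $\alpha \in A^k_T(X)$ gives an operational class on $X_T$, also denoted $\alpha$, and $\iota^*\alpha$ is its pullback to $X$. We use the following formal properties from \cite{Fulton98}.
\begin{enumerate}
\item The cap product of $c_1(L)$ with the class of a variety is the class of the divisor of any nonzero rational section of $L$ on that variety, and $c_1$ satisfies the projection formula (Section~2.5).
\item Operational classes commute with Chern classes (Proposition~17.3.2).
\item The refined Gysin maps of a regular embedding commute with proper pushforward (Theorem~6.2) and with operational classes (Definition~17.1).
\end{enumerate}

Define the equivariant degree of $\alpha$ on $V(\tau)$ to be
\[
w(\tau) = p_* \big( \alpha \cap [V(\tau)_T] \big) \ \in \ \Sym^{k - \codim \tau}(M).
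\]
For a maximal cone $\sigma$, the map $p$ takes $V(\sigma)_T$ isomorphically onto $B$. Hence $w(\sigma)$ is the restriction of $\alpha$ to the fixed point $V(\sigma)$, which is $f_\sigma$.

\begin{lemma} \label{w solves}
The function $w$ satisfies \eqref{recursion}.
\end{lemma}

\begin{proof}
For $u \in M(\tau)$, the character $\chi^u$ is a nonzero rational function on the toric variety $V(\tau)$, with divisor $\sum_{\gamma \gtrdot \tau} \<u, v_{\gamma/\tau}\> V(\gamma)$ \cite[Section~3.3]{Fulton93}. It is equivariant for the action of $T$ on $\A^1$ through $\chi^u$, so it induces a rational section of $p^*L_u$ on $V(\tau)_T$. Over an open subset of $B$ where $E$ is trivial, this section is just the function $\chi^u$ of the fiber coordinate. Therefore, by (1),
\[
c_1(p^*L_u) \cap [V(\tau)_T] = \sum_{\gamma \gtrdot \tau} \<u, v_{\gamma/\tau}\> \, [V(\gamma)_T].
\]
Cap both sides with $\alpha$ and push forward to $B$. By (2) and the projection formula, the left side becomes $u \cdot w(\tau)$. The resulting equality has degree at most $k + 1 \leq l$, so it holds in $\Sym^*(M)$.
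\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $w(\tau) = c(\tau)$ for all $\tau \in \Delta$, by induction on $\codim \tau$. On a maximal cone $\sigma$, both are equal to $f_\sigma$. If $\tau$ is not maximal, choose a nonzero $u \in M(\tau)$. By Lemma~\ref{w solves}, the inductive hypothesis, and Corollary~\ref{c solves},
\[
u \cdot w(\tau) = \sum_{\gamma \gtrdot \tau} \<u, v_{\gamma/\tau}\> \, w(\gamma) = \sum_{\gamma \gtrdot \tau} \<u, v_{\gamma/\tau}\> \, c(\gamma) = u \cdot c(\tau),
\]
and we cancel $u$.

Now let $\tau$ have codimension $k$. Then $c(\tau) = w(\tau)$ is an integer, and
\[
p_* \big( \alpha \cap [V(\tau)_T] \big) = c(\tau) \, [B].
\]
Apply the Gysin map for the inclusion of $b$ in $B$. It takes $[V(\tau)_T]$ to $[V(\tau)]$, by local triviality, so (3) gives $\deg(\iota^*\alpha \cap [V(\tau)]) = c(\tau)$.
\end{proof}

\section{Applications to polynomiality and subdivisions} \label{applications}

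Proposition~\ref{polynomial} can be read off from the equality $c = w$, since every piecewise polynomial comes from an equivariant class. The recursion also gives a proof that involves no geometry.

\begin{proof}[Proof of Proposition~\ref{polynomial}]
We show that $c(\tau) \in \Sym^*(M)$ by induction on $\codim \tau$, using Corollary~\ref{c solves}. In codimension zero this is clear.

A cone $\tau$ of codimension one lies in exactly two maximal cones $\sigma$ and $\sigma'$. If $u$ is the generator of $M(\tau)$ that is nonnegative on $\sigma$, then \eqref{recursion} reads $u \cdot c(\tau) = f_\sigma - f_{\sigma'}$. Since $f$ is continuous, the right side vanishes on the hyperplane $u = 0$. As $u$ belongs to a basis of $M$, the right side is divisible by $u$ in $\Sym^*(M)$.

If $\codim \tau \geq 2$, then $M(\tau)$ contains two members $u_1$ and $u_2$ of a basis of $M$. By \eqref{recursion} and induction, $g_i = u_i \cdot c(\tau)$ lies in $\Sym^*(M)$ for $i = 1,2$. Since $u_2 g_1 = u_1 g_2$, the variable $u_1$ divides $g_1$, and so $c(\tau) \in \Sym^*(M)$.

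By Lemma~\ref{integral}, $c(\tau)$ is homogeneous of degree $k - \codim \tau$. In particular, $c(\tau) = 0$ when $\codim \tau = k+1$, and for these cones \eqref{recursion} is the balancing condition.
\end{proof}

The introduction of \cite{KatzPayne08} also characterizes the functions $e_\sigma$ by two properties: they are additive under subdivision, and $e_\sigma = 1/(u_1 \cdots u_n)$ when $\sigma^*$ is spanned by a basis $u_1, \ldots, u_n$ of $M$. We verify both, so that our proof is complete for either description. The second is immediate from Lemma~\ref{integral}. The first is the pointed case of the following proposition.

\begin{proposition} \label{additive}
Let $\Sigma$ be a fan in $N_\R$ whose support is a convex cone $C$ of dimension $n$. Then the sum over the $n$-dimensional cones of $\Sigma$ is
\[
\sum_\sigma e_\sigma = \left\{ \begin{array}{ll} e_C & \mbox{ if } C \mbox{ is pointed,} \\ 0 & \mbox{ otherwise.} \end{array} \right.
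\]
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial. For nonzero $u \in M$, Proposition~\ref{facets} gives
\[
u \cdot \sum_\sigma e_\sigma = \sum_\rho \<u, v_\rho\> \sum_{\sigma \succeq \rho} e_{\sigma,\rho},
\]
where $\rho$ runs over the rays of $\Sigma$. The cones containing $\rho$ cover a neighborhood of $v_\rho$ in $C$, so their images modulo $\Span \rho$ form a fan supported on the image $C_\rho$ of $C$. The cone $C_\rho$ is pointed exactly when $\rho$ lies in a one-dimensional face of $C$. By induction, the inner sum is $e_{C_\rho}$ for these rays and zero for all others. Note also that every face of $C$ is a union of cones of $\Sigma$.

If $C$ is pointed, the contributing rays are the rays of $C$, and the total is $u \cdot e_C$ by Proposition~\ref{facets}. Otherwise, the only possible one-dimensional face of $C$ is its lineality space. Then either no ray contributes, or two opposite rays contribute, with the same cone $C_\rho$, and their terms cancel.
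\end{proof}

\begin{example}
Proposition~\ref{facets} is convenient for computation, because $u$ can be chosen to vanish on a facet of $\sigma$. Let $\sigma$ be spanned by the four vectors $(1, \pm 1, \pm 1)$ in $N = \Z^3$, and let $u_1, u_2, u_3$ be the coordinate functions. Then $u_1 + u_2$ vanishes on two of the generators and has value $2$ on $(1,1,\pm 1)$. For the ray $\rho$ through $(1,1,\pm 1)$, the facet $\sigma^* \cap \rho^\perp$ is spanned by the basis $u_1 - u_2$, $u_1 \mp u_3$ of $M(\rho)$. Hence
\[
e_\sigma = \frac{2}{(u_1 + u_2)(u_1 - u_2)} \left( \frac{1}{u_1 - u_3} + \frac{1}{u_1 + u_3} \right) = \frac{4u_1}{(u_1^2 - u_2^2)(u_1^2 - u_3^2)},
\]
in agreement with the value obtained from the Hilbert series in \cite[Section~6]{KatzPayne08}.
\end{example}

\end{document}
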